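\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\cdim}{\mathrm{Dim}_{\R}}
\newcommand{\tdim}{\dim_{\mathrm{top}}}

\title{Counting Zeros on the Periodic Orbits of the Scaling Site\\[.08in]
\large Compter les z\'eros sur les orbites p\'eriodiques du Site des Fr\'equences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Riemann-Roch theorem of Connes and Consani for the
periodic orbits $C_p=\R_+^*/p^\Z$ of the scaling site. One explicit formula
expresses the sections of a divisor $D$ of norm at most $\rho$ in terms of their
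zeros. It shows that, for $\deg(D)>0$ and $\rho$ large, the topological
dimension of the space of these sections is the largest integer less than
$\rho\deg(D)$ in the residue class modulo $p-1$ attached to $D$. Division by
$\rho$ gives the theorem. The Jacobian of $C_p$ is obtained on the way.

\medskip
\noindent{\bf R\'esum\'e.}
Nous donnons une preuve courte du th\'eor\`eme de Riemann-Roch de Connes et
Consani pour les orbites p\'eriodiques $C_p$. Une formule explicite exprime les
sections d'un diviseur $D$ de norme au plus $\rho$ en fonction de leurs z\'eros.
Pour $\deg(D)>0$ et $\rho$ assez grand, la dimension topologique de l'espace de
ces sections est le plus grand entier strictement inf\'erieur \`a $\rho\deg(D)$
dans la classe modulo $p-1$ associ\'ee \`a $D$. Le th\'eor\`eme s'en d\'eduit en
divisant par $\rho$. On retrouve au passage la Jacobienne de $C_p$.

\medskip
\noindent{\it Keywords:} Scaling site, Riemann-Roch, tropical linear system,
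covering dimension.
\end{abstract}

\section{Introduction}

The subject of this note is the Riemann-Roch formula with real valued dimensions
\[
\cdim(H^0(D))-\cdim(H^0(-D))=\deg(D)
\]
on the periodic orbit $C_p$ of the scaling site. Connes and Consani stated it in
\cite{CC} and proved it in \cite[Theorem 5.17]{CC1} (see \cite{CK} for a recent
account). Their proof is the only one known to us. It first determines the
divisor class group, and the behavior of the filtered modules $H^0(D)^\rho$
under linear equivalence and under the Frobenius. It then computes the dimension
of the modules $\mathcal E_{N,p}$ attached to divisors supported at one point,
with the help of a family of special sections. An arbitrary divisor is reached
by approximation from above and below.

We compute $\tdim(H^0(D)^\rho)$ directly for an arbitrary divisor. On the
fundamental domain $I=[1/\rho,p/\rho]$, the bound $\|f\|_p\le\rho$ says that $f$
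has integral slopes. A section is then given by an additive constant and by $k$
zeros in $I$ whose sum is $\deg(D)$. This makes $k$ parameters, and $k$ is at
most $\rho\deg(D)$ because each zero is at least $1/\rho$. In
Theorem~\ref{exact} we turn this count into an exact formula, from which the
Riemann-Roch theorem (Theorem~\ref{RR}) is read off. The same parametrization
gives the upper and the lower bound, and no change of divisor, rescaling or
approximation is needed. The only results used without proof are the classical
properties of covering dimension recalled in \S\ref{secRR}.

The parametrization of a linear system by the positions of the zeros is borrowed
from the theory of tropical curves, where it is due to Gathmann and Kerber
\cite{GK} and to Mikhalkin and Zharkov \cite{MZ}. Our closest model is the
example of the circle in Haase, Musiker and Yu \cite[\S4]{HMY}. The case
$\rho=1$ of Lemma~\ref{norm} is in \cite[\S5]{CC1}, and the functions $g_x$ of
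\S\ref{secprinc} play, on one fundamental domain, the role of the theta
functions of that paper.

\subsection{Notations}

The following definitions are those of \cite{CC,CC1}. Let $p$ be a prime,
$H_p=\Z[1/p]$, and normalize the $p$-adic absolute value by $|p|_p=1/p$. The
class of $\lambda$ in $C_p=\R_+^*/p^\Z$ is identified with the subgroup
$\lambda H_p\subset\R$. A \emph{divisor} $D\in\Div(C_p)$ assigns to each
$H\in C_p$ an element $D(H)\in H$, equal to $0$ for all but finitely many $H$.
If its non-zero values are $D(\lambda_iH_p)=\lambda_ih_i$, with $h_i\in H_p$,
then
\[
\deg(D)=\sum\lambda_ih_i\in\R,\qquad
\chi(D)=\sum h_i\in H_p/(p-1)H_p=\Z/(p-1)\Z .
\]
A \emph{rational function} is a continuous, piecewise affine function
$f:\R_+^*\to\R$ with slopes in $H_p$ such that $f(p\lambda)=f(\lambda)$. Its
one-sided derivatives satisfy
\begin{equation}\label{slopes}
f'_\pm(\lambda)=p\,f'_\pm(p\lambda).
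\end{equation}
Its divisor and its norm are given by
\[
(f)(\lambda H_p)=\lambda\bigl(f'_+(\lambda)-f'_-(\lambda)\bigr),\qquad
\|f\|_p=\max_{\lambda,\,\pm}\ |f'_\pm(\lambda)|_p/\lambda .
\]
By \eqref{slopes}, both $\lambda f'_\pm(\lambda)$ and
$|f'_\pm(\lambda)|_p/\lambda$ depend only on the class of $\lambda$ in $C_p$.
The module $H^0(D)$ is the union over $\rho>0$ of the submodules
\[
H^0(D)^\rho=\{f\mid D+(f)\ge0,\ \|f\|_p\le\rho\}\cup\{-\infty\}.
\]
These carry the topology of uniform convergence, with the constant $-\infty$ as
an isolated point.\footnote{The proof is the same for any metrizable topology
which induces uniform convergence on the complement of $-\infty$, for instance
that of uniform convergence of $e^f$.} With $\tdim$ denoting covering dimension,
the \emph{continuous dimension} is
\begin{equation}\label{cdim}
\cdim(H^0(D))=\lim_{n\to\infty}p^{-n}\tdim(H^0(D)^{p^n}).
\end{equation}

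\section{The fundamental domain at level $\rho$}

Given a real number $\rho>0$, we put
\[
\mu=1/\rho,\qquad I=[\mu,p\mu].
\]

\begin{lemma}\label{norm}
Restriction to $I$ identifies the rational functions of norm at most $\rho$ with
the continuous, piecewise affine functions on $I$ which have integral slopes and
take the same value at $\mu$ and $p\mu$.
\end{lemma}

\begin{proof}
Let $\|f\|_p\le\rho$ and let $h\in H_p$ be a slope of $f$ at
$\lambda\in(\mu,p\mu)$. Then $|h|_p\le\rho\lambda<p$, so $|h|_p\le1$ and
$h\in\Z$. Conversely, a function on $I$ as in the statement extends by
periodicity to a rational function $f$. The inequality
$|f'_\pm(\lambda)|_p/\lambda\le1/\mu=\rho$ holds on $[\mu,p\mu)$ for the sign
$+$ and on $(\mu,p\mu]$ for the sign $-$. Each of these intervals maps onto
$C_p$, so $\|f\|_p\le\rho$.
\end{proof}

Divisors have a parallel filtration. For $x>0$ let $[x]$ be the divisor with
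value $x$ at the point $xH_p$ and value $0$ elsewhere. Thus
\begin{equation}\label{bracket}
[px]=p[x],\qquad \deg([x])=x,\qquad \chi([x])=1 .
\end{equation}
Let $\Div^\rho$ be the group generated by the $[x]$ with $x\ge\mu$. By
\eqref{bracket}, each of its elements is a finite sum
\begin{equation}\label{expansion}
E=\sum_{\mu\le x<p\mu}a_x[x],\qquad a_x\in\Z .
\end{equation}
The points $xH_p$ in this sum are distinct, so the $a_x$ are unique, and
$E\ge0$ if and only if all $a_x\ge0$. Every element of $\lambda H_p$ is an
integral multiple of some $p^{-m}\lambda$. Hence any given divisor belongs to
$\Div^\rho$ for all sufficiently large $\rho$.

\section{The principal divisors}\label{secprinc}

For $x\in I$ we define a function on $I$ by
\[
g_x(\lambda)=\max(\lambda-x,0)-\frac{p}{p-1}\,(\lambda-\mu),
\]
and for $E$ as in \eqref{expansion} we put $G_E=\sum a_xg_x$. The map
$E\mapsto G_E$ is additive. Since $g_{p\mu}=p\,g_\mu$, the equality
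$G_{[x]}=g_x$ holds for every $x\in I$, including $x=p\mu$.

\begin{lemma}\label{abel}
A divisor $E$ is of the form $(f)$ with $\|f\|_p\le\rho$ if and only if
$E\in\Div^\rho$, $\deg(E)=0$ and $\chi(E)=0$. The solutions $f$ are then given
on $I$ by $c+G_E$, $c\in\R$.
\end{lemma}

\begin{proof}
For a continuous, piecewise affine function $u$ on $I$ with arbitrary real
slopes, set
\[
j_x(u)=u'_+(x)-u'_-(x)\quad(\mu<x<p\mu),\qquad
j_\mu(u)=u'_+(\mu)-p\,u'_-(p\mu).
\]
If $\|f\|_p\le\rho$, the $j_x(f)$ are integers by Lemma~\ref{norm}, and
$(f)=\sum j_x(f)[x]$ by \eqref{slopes}. We may therefore assume that $E$ is as
in \eqref{expansion}, and the equations to be solved are $j_x(u)=a_x$.

If all $j_x(u)$ vanish, then $u$ is affine with a slope $s$ such that $s=ps$, so
$u$ is constant. The function $g_x$ has slope $-p/(p-1)$ to the left of $x$ and
slope $-1/(p-1)$ to the right of $x$. For $x,y\in[\mu,p\mu)$, it follows that
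$j_y(g_x)$ is $1$ if $y=x$ and $0$ otherwise. Thus the solutions with real
slopes are exactly the functions $u=c+G_E$.

Now $g_x(\mu)=0$, $g_x(p\mu)=-x$, and the slopes of $g_x$ are congruent to
$-1/(p-1)$ modulo $\Z$. Hence
\[
u(p\mu)-u(\mu)=-\deg(E),\qquad u'\equiv-\frac1{p-1}\sum a_x\pmod\Z .
\]
The two conditions of Lemma~\ref{norm} thus amount to $\deg(E)=0$ and
$\chi(E)=0$.
\end{proof}

This lemma contains the computation of the Jacobian in \cite{CC} and
\cite[Theorem 5.6]{CC1}, which we record although it is not used below.

\begin{corollary}
The map $(\deg,\chi):\Div(C_p)\to\R\times\Z/(p-1)\Z$ is onto, and its kernel is
the group of principal divisors. In particular the divisor classes of degree $0$
form a cyclic group of order $p-1$.
\end{corollary}

\begin{proof}
The kernel is given by Lemma~\ref{abel} with $\rho$ large. The images $(x,1)$ of
the divisors $[x]$, $x>0$, generate the target.
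\end{proof}

\section{The dimension of $H^0(D)^\rho$ and the Riemann-Roch formula}\label{secRR}

\begin{theorem}\label{exact}
Let $\rho>0$, $D\in\Div^\rho$ and $d=\deg(D)$.

$(i)$~If $d\le0$, then $\tdim(H^0(D)^\rho)\le1$.

$(ii)$~If $\rho d>p$, then $\tdim(H^0(D)^\rho)$ is the largest integer
$r<\rho d$ such that $r\equiv\chi(D)$ modulo $p-1$.
\end{theorem}

We deduce this from a parametrization of $H^0(D)^\rho$. Call an integer $k\ge0$
\emph{admissible} if $k\equiv\chi(D)$ modulo $p-1$, and consider the compact
convex set
\[
P_k=\{x\in\R^k\mid \mu\le x_1\le\dots\le x_k\le p\mu,\ \ x_1+\dots+x_k=d\}.
\]
Here $P_0$ is a point if $d=0$ and is empty otherwise.

\begin{lemma}\label{cells}
For each admissible $k$, the formula
\[
\Phi_k(c,x)=c+g_{x_1}+\dots+g_{x_k}-G_D
\]
defines a continuous injection $\Phi_k:\R\times P_k\to H^0(D)^\rho$. The images
of these maps cover $H^0(D)^\rho\setminus\{-\infty\}$.
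\end{lemma}

\begin{proof}
The effective elements of $\Div^\rho$ are the sums $[x_1]+\dots+[x_k]$ with
$k\ge0$ and $x_1\le\dots\le x_k$ in $I$. By \eqref{bracket}, such a sum has the
same $\deg$ and $\chi$ as $D$ exactly when $x\in P_k$ and $k$ is admissible.
Lemma~\ref{abel}, applied to $E=[x_1]+\dots+[x_k]-D$, therefore shows that the
rational functions with $\|f\|_p\le\rho$ and $D+(f)\ge0$ are precisely the
$\Phi_k(c,x)$.

The map $\Phi_k$ is continuous because $|g_y-g_z|\le|y-z|$ on $I$. If
$f=\Phi_k(c,x)$, then $c=f(\mu)$, and the right derivative of $f+G_D$ at
$\lambda\in[\mu,p\mu)$ is
\[
\#\{j\mid x_j\le\lambda\}-\frac{kp}{p-1}.
\]
For fixed $k$ this determines the $x_j<p\mu$ with their multiplicities, and the
remaining $x_j$ are equal to $p\mu$. So $\Phi_k$ is injective.
\end{proof}

We use two classical facts on covering dimension \cite[Chapter 7]{En}. First, if
a metrizable space $X$ is a countable union of closed subsets $X_i$, then
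$\tdim(X)=\sup_i\tdim(X_i)$; this is the countable sum theorem together with
monotonicity for closed subspaces. Second, a closed ball of $\R^n$ has covering
dimension $n$. Consequently the covering dimension of a non-empty compact convex
subset of a Euclidean space is the dimension of its affine span.

\begin{proof}[Proof of Theorem \ref{exact}]
By Lemma~\ref{cells}, the space $H^0(D)^\rho$ is the union of $\{-\infty\}$ and
of the sets $\Phi_k([-m,m]\times P_k)$, for $k$ admissible and $m=1,2,\dots$. By
compactness, each of the latter is closed and homeomorphic to
$[-m,m]\times P_k$. Hence
\begin{equation}\label{max}
\tdim(H^0(D)^\rho)=\sup\{1+\dim P_k\mid k\text{ admissible},\ P_k\ne\emptyset\},
\end{equation}
the supremum of the empty set being $0$. Since all $x_j\ge\mu$, the set $P_k$
has at most one point when $k\ge\rho d$. This proves $(i)$.

In case $(ii)$ one has $r\ge\rho d-(p-1)>1$. The admissible $k\ge\rho d$
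contribute at most $1$ to \eqref{max}, and $P_0$ is empty. The other admissible
$k$ satisfy $1\le k\le r$, and contribute at most $k$ because $P_k$ lies in a
hyperplane of $\R^k$. It remains to see that $\dim P_r=r-1$. From
\[
r<\rho d\le r+p-1<pr
\]
we get $\mu<d/r<p\mu$. For small $\epsilon>0$, the numbers
$x_j=d/r+\epsilon(2j-r-1)$, $1\le j\le r$, have sum $d$ and satisfy strictly all
the inequalities which define $P_r$. So $P_r$ has non-empty interior in its
hyperplane.
\end{proof}

\begin{theorem}[Connes--Consani]\label{RR}
The limit \eqref{cdim} exists for every $D\in\Div(C_p)$. Moreover:

$(i)$~$\cdim(H^0(D))=\deg(D)$ whenever $\deg(D)\ge0$.

$(ii)$~$\cdim(H^0(D))-\cdim(H^0(-D))=\deg(D)$ for every $D$.
\end{theorem}

\begin{proof}
Let $d=\deg(D)$. For all large $\rho$ one has $D\in\Div^\rho$, and one of the
two cases of Theorem~\ref{exact} applies. In both cases
\[
\bigl|\tdim(H^0(D)^\rho)-\rho\max(d,0)\bigr|\le p-1 .
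\]
Taking $\rho=p^n$ gives $\cdim(H^0(D))=\max(d,0)$. This yields $(i)$, and also
$(ii)$ since $\max(d,0)-\max(-d,0)=d$.
\end{proof}

The proof shows that the limit \eqref{cdim} may be taken along all real
$\rho\to\infty$, with an error eventually at most $(p-1)/\rho$. For $\rho=1$ and
$D=N[1]$, with $N>p$ an integer, Theorem~\ref{exact} gives back the value
$N-p+1$ found in \cite{CC1} for the dimension of $\mathcal E_{N,p}$.

Lemma~\ref{cells} also makes concrete the contrast, pointed out in \cite{CC},
between $C_p$ and a tropical elliptic curve $\R/L\Z$. In a linear system on
$\R/L\Z$, the degree fixes the number of zeros, and the class in the Jacobian
fixes their sum modulo $L$ \cite{MZ,HMY}. On $C_p$ the two roles are exchanged:
the degree fixes the sum of the zeros, and $\chi$ fixes their number modulo
$p-1$. This number can grow as the zeros are allowed to approach the origin, and
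the continuous dimension is its maximal rate of growth.

\end{document}
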